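\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,esint,hyperref}
\usepackage[a4paper]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\area}{\operatorname{area}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Beurling-Landau's density for waves]{Beurling-Landau's density for waves on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the critical density of fixed point sensors for the stable recovery of waves of frequency at most $L$ on a compact Riemannian manifold $M$ of dimension $m$. If closed geodesics are negligible, the number of sensors needed in time $T$ is asymptotic to $|SM|(L/2\pi)^{m-1}/T$. For long times they can be confined, at no asymptotic cost, to any open set that meets every geodesic. As an application, a single set of $(1+\eps)\dim H_n$ points on the sphere samples all the spaces $H_k$ of spherical harmonics with $\delta n\leq k\leq n$.
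\end{abstract}

\section*{Introduction}

Let $M$ be a smooth, connected, compact Riemannian manifold without boundary, of dimension $m\geq2$. Fix an orthonormal basis of real eigenfunctions, $\Delta\phi_j=-\lambda_j^2\phi_j$. Write $E_L$ for the span of those with $\lambda_j\leq L$, and $k_L=\dim E_L$.

Ortega-Cerd\`a and Pridhnani \cite{OP}, extending the work of Landau \cite{Lan} on $\R^m$ and of Marzo \cite{Mar} on the sphere, proved that stable sampling of $E_L$ requires at least $(1-o(1))k_L$ points. This problem is local, and the geodesics of $M$ play no role in it. Here we let the function evolve by the wave equation, and we record it at fixed points during a time $T$. Given $0<\delta<1$, let $W_L$ be the space of waves
\begin{equation}\label{wave}
u(t,x)=\sum_j\bigl(a_je^{-i\lambda_jt}+b_je^{i\lambda_jt}\bigr)\phi_j(x),\qquad
\|u\|^2=\sum_j|a_j|^2+|b_j|^2,
\end{equation}
where only the frequencies $\delta L\leq\lambda_j\leq L$ occur. A family of finite sets $\Z=\{\Z(L)\}_L$ in $M$ is \emph{observing in time $T$} if, for some $C$ and all large $L$,
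\begin{equation}\label{obs}
\|u\|^2\leq\frac{C}{\#\Z(L)}\sum_{z\in\Z(L)}\int_0^T|u(t,z)|^2\,dt,\qquad u\in W_L.
\end{equation}
Its upper and lower densities $D^+(\Z)$ and $D^-(\Z)$ are the upper and lower limits of
\[
\frac{\#\Z(L)}{|SM|\,(L/2\pi)^{m-1}},\qquad L\to\infty,
\]
where $|SM|$ is the Liouville volume of the unit tangent bundle. By Weyl's law the denominator is asymptotic to $2\pi mk_L/L$. Our main results determine the critical density.

\begin{thm}\label{thmA}
Assume that the closed geodesics of length less than $T$ form a null set in $SM$. Then every family that is observing in time $T$ satisfies
\[
D^-(\Z)\geq 1/T,
\]
and for every $\eps>0$ there is one with
\[
D^+(\Z)\leq(1+\eps)/T.
\]
\end{thm}

The hypothesis holds on every manifold for small $T$, and for all $T$ on flat, negatively curved and generic manifolds. It cannot be dropped, see Theorem \ref{thmZoll}.

The geometric control condition of Rauch and Taylor \cite{RT} and Bardos, Lebeau and Rauch \cite{BLR} tells us from which \emph{open sets} waves can be observed. The next theorem says that, given enough time, any such set contains an almost optimal array of \emph{points}, however small its volume.

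\begin{thm}\label{thmB}
Assume that the closed geodesics form a null set in $SM$, and let $\omega$ be an open set that meets every geodesic. Given $\eps>0$, for all large $T$ there is a family contained in $\omega$, observing in time $T$, with $D^+(\Z)\leq(1+\eps)/T$.
\end{thm}

On the sphere we obtain a statement in which time does not appear. Let $H_k$ be the space of spherical harmonics of degree $k$.

\begin{thm}\label{thmC}
Let $\omega\subset\mathbb S^m$ be an open set that meets every great circle, and let $\eps,\delta\in(0,1)$. There is $C$ such that for all large $n$ some set $\Z_n\subset\omega$ with $\#\Z_n\leq(1+\eps)\dim H_n$ satisfies
\[
\int_{\mathbb S^m}|Y|^2\leq\frac{C}{\#\Z_n}\sum_{z\in\Z_n}|Y(z)|^2
\qquad\text{for all }Y\in H_k,\quad \delta n\leq k\leq n.
\]
\end{thm}

The three existence statements come from one bound, Theorem \ref{main}, which holds on every manifold. In Theorem \ref{thmlow} we remove the cutoff $\delta L$, with the same density, by giving weights to the sensors.

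For a single space of functions, near-critical sampling sets can be obtained by sparsification \cite{BSS,BV}, while the critical density itself is unattainable when the spectrum is a ball \cite{OC,Wan}. Sparsification selects individual functionals. It does not give our results, because choosing a sensor means choosing about $LT$ functionals at once, and the same points must serve all frequencies. Space-time sampling has been studied for diffusive evolutions, see \cite{AGHJKR}, and Stefanov \cite{Ste} found Nyquist rates on regular grids for Fourier integral operators. The large-time behaviour of observability from open sets is studied in \cite{HPT}. We do not know of an earlier sharp count of point sensors for waves on a manifold.

The lower bound is a dimension count, and the work lies in attaining it. We put the sensors near many small discs and treat the discs in turn. Each disc needs only enough sensors to resolve the rays that no earlier disc has caught, so the arrays become sparser as we proceed. If the discs are chosen at random, almost no capacity is lost. The sampling on one disc is a microlocal form of universal multicoset sampling \cite{FB,OU}. The successive elimination is modelled on R\"odl's nibble \cite{Rod} and on the decoding of erasure codes \cite{LMSS}. The use of defect measures to prove observability is due to Lebeau \cite{Leb}.

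Throughout, $h=1/L$ and $P=\sqrt{-\Delta}$. Constants never depend on $L$. We identify vectors and covectors through the metric.

\section{Semiclassical measures associated to $W_L$}\label{secmeasures}

We will use H\"ormander's estimates \cite{Horm}:
\[
k_L\sim\frac{|SM|}{m(2\pi)^m}L^m,\qquad
\sum_{L-1\leq\lambda_j\leq L}\phi_j(x)^2\leq CL^{m-1}.
\]
For the semiclassical calculus we refer to \cite{Zw}.

Let $u_h=e^{-itP}f_h$, where $h\to0$ along a sequence, $\|f_h\|_2\leq1$, and $f_h$ has its frequencies in $[\delta/h,1/h]$. After passing to a subsequence, $f_h$ has a semiclassical measure $\mu$. It is carried by $\{\delta\leq|\xi|\leq1\}\subset T^*M$, and its mass is $\lim\|f_h\|_2^2$. By Egorov's theorem $u_h(t)$ has the measure $(\Phi_t)_*\mu$, where $\Phi_t$ is the geodesic flow with unit speed. As a function on $\R\times M$, $u_h$ has the measure $\tilde\mu$ obtained by lifting $dt\,(\Phi_t)_*\mu$ to $\{\tau=-|\xi|\}$. We say that $\mu$ \emph{lives on} a closed set $R\subset SM$ if $\xi/|\xi|\in R$ on $\supp\mu$.

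Near a hypersurface we use Fermi coordinates $(y,r)$, with $r$ the signed distance. The variables dual to $(t,y,r)$ are $(\tau,\eta,\zeta)$, and $h^2(\partial_t^2-\Delta)$ has principal symbol
\[
p=\zeta^2+|\eta|_{y,r}^2-\tau^2.
\]
We write $\Op$ for the left semiclassical quantization, and we omit the cutoffs to the chart. Up to $O(h^\infty)$ in every Sobolev norm, $u_h$ is microlocalized in $\{p=0,\ -1\leq\tau\leq-\delta\}$. For a compactly supported symbol $b$ put
\[
\mathcal T(b)=\bigl(\Op(b)u_h\bigr)\big|_{r=0}\in L^2(dt\,dy).
\]
Since the frequencies are bounded, $\|\mathcal T(b)\|=O(h^{-1/2})$. The following facts are standard (compare \cite{GL}), and we include the proof.

\begin{lemma}\label{trace}\leavevmode
\begin{enumerate}
\item If $b=qp+rq'$ with $q,q'\in\mathcal C_c^\infty$, then $\mathcal T(b)\to0$.
\item Let $\rho_0\in\{r=p=0,\ \zeta\neq0\}$, and let $b$ be supported close enough to $\rho_0$. If $\rho_0\notin\supp\tilde\mu$, then $\mathcal T(b)\to0$. Conversely, if $\mathcal T(b)\to0$ and $b(\rho_0)\neq0$, then $\rho_0\notin\supp\tilde\mu$.
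\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mathcal T(rq')=0$. The equation gives $\Op(qp)u_h=O(h)$, so $\mathcal T(qp)=O(h^{1/2})$. This proves (1).

Near $\rho_0$ we can write $p=e\,(\zeta-\lambda)$, with $e\neq0$ and $\lambda(t,y,r,\tau,\eta)$ real. Extend $\lambda$ to a compactly supported symbol, and let $\Lambda$ be its self-adjoint quantization in $(t,y)$. The function $v=\Op(b)u_h$ satisfies
\[
(hD_r-\Lambda)v=hw,\qquad w=\Op(b_1)u_h+O(h),\qquad\supp b_1\subset\supp b.
\]
Hence $\bigl|\partial_r\|v(r)\|\bigr|\leq\|w(r)\|$. If $\tilde\mu$ vanishes near $\supp b$, then $v$ and $w$ tend to $0$ in $L^2$, and so does $v(0)$.

Conversely, suppose that $v(0)\to0$. As $w$ is bounded in $L^2$, we get $\|v(r)\|^2\leq o(1)+C|r|$. Therefore
\[
\int_{|r|<s}|b|^2\,d\tilde\mu\leq Cs^2,\qquad s>0.
\]
The measure $\tilde\mu$ is invariant under a flow transversal to $\{r=0\}$. In a flow box around $\rho_0$ it is thus the product of a measure $\mu_0$ on $\{r=0\}$ and the flow time. The integral above is then at least $cs\,\mu_0(U)$, for a fixed neighbourhood $U$ of $\rho_0$. Letting $s\to0$ we obtain $\mu_0(U)=0$.
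\end{proof}

\section{Definitions and Notations}

For $v\in SM$, let $\gamma_v$ be the geodesic with initial velocity $v$, and let $\ell(v)\in(0,\infty]$ be its least period. A function on $M$ is also regarded as a function on $SM$.

\begin{defini}
For a continuous $g\geq0$ on $M$, the \textbf{exposure} of $v$ to $g$ in time $T$ is
\[
\Theta_T(v)=\min_{0\leq t\leq T}\int_{-t}^{-t+\min(T,\ell(v))}g(\gamma_v(s))\,ds.
\]
\end{defini}

The period $\ell$ is lower semicontinuous, and hence so is $\Theta_T$. It is positive everywhere exactly when every geodesic segment of length $T$ meets $\{g>0\}$. This is the geometric control condition.

\begin{defini}
A \textbf{disc} is a smoothly embedded closed $(m-1)$-dimensional ball $\Sigma\subset M$. Its unit normal at $y$ is denoted by $n_y$. We say that $\Sigma$ \textbf{catches} $v\in SM$ if $\gamma_v$ crosses the interior of $\Sigma$ transversally at some time in $(0,T)$.
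\end{defini}

The vectors caught by a disc form an open set.

\begin{defini}
The \textbf{flux} of a closed set $R\subset SM$, at time $t$ and in the direction $n\in S_xM$, is
\[
F_R(t,x,n)=\int_{S_xM\cap\Phi_tR}|\langle v,n\rangle|\,dv.
\]
\end{defini}

\section{Beurling-Landau density}

The existence results will all be deduced from the following theorem.

\begin{thm}\label{main}
Let $\omega\subset M$ be open, and let $g\geq0$ be continuous with $\supp g\subset\omega$. Assume that $\Theta_T>0$ on $SM$. For all $\eps>0$ and $0<\delta<1$ there is a family $\Z$ contained in $\omega$, observing in time $T$, such that
\[
D^+(\Z)\leq\fint_{SM}\frac{g}{\Theta_T}\,dv+\eps.
\]
\end{thm}

We begin with the opposite inequality, which needs much less than \eqref{obs}.

\subsection{The necessary condition}

\begin{prop}\label{necessary}
Suppose that for some $K$ and all large $L$,
\[
\|u\|^2\leq L^K\sum_{z\in\Z(L)}\int_0^T|u(t,z)|^2\,dt,\qquad u\in W_L.
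\]
Then $D^-(\Z)\geq1/T$.
\end{prop}

\begin{proof}
We may restrict to values of $L$ with $\#\Z(L)\leq CL^{m-1}$. Fix $0<\eps<1-\delta$, and take $\chi\in\mathcal C_c^\infty(-\eps,T+\eps)$ equal to $1$ on $[0,T]$. Consider the waves $u=\sum a_je^{-i\lambda_jt}\phi_j$ with $(1-\eps)L\leq\lambda_j\leq L$.

Expand $\chi u(\cdot,z)$ in the exponentials $e^{-i\sigma t}$, with $\sigma\in\frac{2\pi}{T+2\eps}\mathbb Z$. We know that $\sum|a_j\phi_j(z)|\leq CL^{m/2}\|u\|$, and $\hat\chi$ decays rapidly. So the coefficients with $\sigma$ outside $[(1-\eps)L-\sqrt L,\,L+\sqrt L]$ have $\ell^2$ norm $O(L^{-\infty})\|u\|$. By the hypothesis, the other coefficients cannot vanish at all the points of $\Z(L)$ unless $u=0$. Comparing dimensions,
\[
\#\Z(L)\Bigl(\frac{(T+2\eps)(\eps L+2\sqrt L)}{2\pi}+1\Bigr)\geq\bigl(1-(1-\eps)^m+o(1)\bigr)k_L.
\]
Thus $D^-(\Z)\geq\frac{1-(1-\eps)^m}{m\eps(T+2\eps)}$, and we let $\eps\to0$.
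\end{proof}

\subsection{Proof of the main result}

We need two lemmas, which are proved in Sections \ref{secdisc} and \ref{secchoice}. The first one says that the number of sensors needed on a disc is governed by the flux of the rays that are still unknown.

\begin{lemma}\label{disc}
Let $\Sigma$ be a disc and $R\subset SM$ a closed set. Assume that $F_R(t,y,n_y)<\varphi$ for all $t\in[0,T]$ and $y\in\Sigma$. Then there are sets $\Z_\Sigma(L)$, within distance $O(1/L)$ of $\Sigma$, with
\[
\#\Z_\Sigma(L)\leq\bigl(\varphi\area(\Sigma)+o(1)\bigr)(L/2\pi)^{m-1}
\]
and the following property. Let $u_h$ and $\mu$ be as in Section \ref{secmeasures}. Suppose that $\mu$ lives on $R$, and that
\begin{equation}\label{silent}
h^{m-1}\sum_{z\in\Z_\Sigma(1/h)}\int|\chi(t)u_h(t,z)|^2\,dt\to0
\qquad\text{for all }\chi\in\mathcal C_c^\infty(0,T).
\end{equation}
Then $\mu$ lives on the set of vectors of $R$ that $\Sigma$ does not catch.
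\end{lemma}

The second one provides discs that catch every ray with a small total flux.

\begin{lemma}\label{choice}
Under the hypotheses of Theorem \ref{main}, there are discs $\Sigma_1,\dots,\Sigma_N\subset\omega$ and numbers $\varphi_1,\dots,\varphi_N$ as follows. If $R_i$ is the set of vectors caught by none of $\Sigma_1,\dots,\Sigma_i$, with $R_0=SM$, then
\begin{enumerate}
\item $F_{R_{i-1}}(t,y,n_y)<\varphi_i$ for $t\in[0,T]$ and $y\in\Sigma_i$;
\item $R_N=\emptyset$;
\item $\sum_i\varphi_i\area(\Sigma_i)\leq\int_{SM}g/\Theta_T\,dv+\eps|SM|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{disc} to each triple $(\Sigma_i,R_{i-1},\varphi_i)$, and let $\Z(L)$ be the union of the resulting sets. It lies in $\omega$ for large $L$, and (3) gives the bound for $D^+(\Z)$.

Suppose that \eqref{obs} fails. Then along a sequence $L\to\infty$ there are waves $u\in W_L$ of norm $1$ with
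\[
h^{m-1}\sum_{z\in\Z(L)}\int_0^T|u(t,z)|^2\,dt\to0.
\]
Write $u=u_++u_-$, according to the two terms in \eqref{wave}. Their time frequencies are at distance at least $2\delta L$. So for $\chi\in\mathcal C_c^\infty(0,T)$, uniformly in $z$,
\[
\int|\chi u(t,z)|^2dt=\int|\chi u_+(t,z)|^2dt+\int|\chi u_-(t,z)|^2dt+O(h^\infty).
\]
Both $u_+$ and $\overline{u_-}$ have the form $e^{-itP}f_h$, and both satisfy \eqref{silent} for every disc. Along a subsequence, one of them has a measure $\mu$ of mass at least $1/2$. By Lemma \ref{disc} and induction, $\mu$ lives on $R_i$ for every $i$. This contradicts $R_N=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first claim follows from Proposition \ref{necessary}. For the second, take $\omega=M$ and $g=1$. Then $\Theta_T=\min(T,\ell)$, which equals $T$ almost everywhere.
\end{proof}

\subsection{Sampling along a disc}\label{secdisc}

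\begin{proof}[Proof of Lemma \ref{disc}]
Choose the coordinates $y$ on $\Sigma$ so that the area element is $dy$. This is achieved by replacing $y_1$ with a primitive of the area density. Put
\[
Z(y,\tau,\eta)^2=\tau^2-|\eta|_y^2.
\]
The sensors will form $n$ translates of a lattice $h\beta\mathbb Z^{m-1}$. Such a lattice confuses the frequencies in each coset of $\Gamma=(2\pi/\beta)\mathbb Z^{m-1}$.

\emph{Step 1: the number of unknowns in a coset.} For $(t,y,\tau)\in[0,T]\times\Sigma\times[-1,-\delta]$, let $K^\pm$ be the set of $\eta$ such that either $Z=0$, or $Z>0$ and the covector $(\eta,\pm Z)$ at $y$ has its direction in $\Phi_tR$. The projection of $S_yM$ onto $T_y\Sigma$ has Jacobian $|\langle v,n_y\rangle|$. Hence
\[
|K^+|+|K^-|=|\tau|^{m-1}F_R(t,y,n_y)<\varphi.
\]
As functions of $(t,y,\tau)$, the sets $K^\pm$ have compact graphs. By compactness there are $\varphi'<\varphi$ and $\kappa>0$ such that, for all $(t,y,\tau)$, the measures of their $\kappa$-neighbourhoods add up to at most $\varphi'$. So if $\beta$ is large, every coset of $\Gamma$ satisfies
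\[
\#\bigl(K^+\cap(\eta+\Gamma)\bigr)+\#\bigl(K^-\cap(\eta+\Gamma)\bigr)\leq n_0:=\lfloor\varphi'(\beta/2\pi)^{m-1}\rfloor.
\]
We fix $\beta$ so large that also $n:=n_0+m^2\leq\varphi(\beta/2\pi)^{m-1}$.

\emph{Step 2: the translations.} Write $a=(a',a'')\in[0,1]^{m-1}\times[0,1]$. To each frequency $\eta$ with $Z^2\geq0$ we attach two functions of $a$:
\begin{equation}\label{modes}
e^{i\eta\cdot a'}e^{\pm iZa''}\quad\text{if }Z>0,\qquad\qquad
e^{i\eta\cdot a'},\ \ a''e^{i\eta\cdot a'}\quad\text{if }Z=0.
\end{equation}
For fixed $(y,\tau)$, all these functions are analytic and linearly independent. We claim that there are points $a_1,\dots,a_n$ such that, for all $(y,\tau)$, any $n'\leq n_0$ of these functions with frequencies in one coset of $\Gamma$ stay independent on $\{a_1,\dots,a_n\}$.

Fix first such a collection, and add the rows of its $n\times n'$ evaluation matrix one at a time. If the final rank is less than $n'$, at least $m^2+1$ rows have failed to increase it. Given the previous points, each failure confines $a_l$ to the zero set of a nonzero analytic function. So the bad tuples $(a_l)$ form a set of dimension at most $mn-m^2-1$.

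A collection is described by finitely many discrete choices, together with $\tau$, a representative of the coset, and the matrix of the metric of $\Sigma$ at $y$. These are at most $m^2$ real parameters, and we let them range over a bounded semialgebraic set. All the sets involved are globally subanalytic. By the formula for the dimension of fibres \cite{DM}, the union of the bad sets has dimension less than $mn$. The claim follows.

In Fermi coordinates we define
\[
\Z_\Sigma(L)=\bigl\{(h\beta k+ha_l',\,ha_l''):\ k\in\mathbb Z^{m-1},\ h\beta k\in\Sigma,\ 1\leq l\leq n\bigr\}.
\]
By the choice of $n$, this set has the required cardinality.

\emph{Step 3: the aliasing identity.} Fix $t_0\in(0,T)$, an interior point $y_0$ of $\Sigma$, and a point
\[
\rho_0=(t_0,y_0,0,\tau_0,\eta_0,\zeta_0)\in\{p=0\},\qquad\zeta_0\neq0,\quad\tau_0\in[-1,-\delta].
\]
By the invariance of $\tilde\mu$, it is enough to prove that $\rho_0\notin\supp\tilde\mu$. We may assume that the direction of $(\eta_0,\zeta_0)$ is in $\Phi_{t_0}R$.

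Let $\chi(t,y)$ be a cutoff, supported in the interior of $[0,T]\times\Sigma$ and equal to $1$ near $(t_0,y_0)$. Put $w_l=\chi\,u_h(t,y+ha_l',ha_l'')$ and
\[
\Pi=(h\beta)^{m-1}\sum_k\delta_{h\beta k}=\sum_{\gamma\in\Gamma}e^{-i\gamma\cdot y/h}.
\]
For $\psi\in\mathcal C_c^\infty$, Parseval's identity gives
\[
\|\psi(hD_y)(\Pi w_l)\|^2\leq Ch^{m-1}\sum_k\int|w_l(t,h\beta k)|^2\,dt,
\]
and this tends to $0$ by \eqref{silent}. Consequently $\sum_l\Op(c_l)(\Pi w_l)\to0$ for any symbols $c_l(t,y,\tau,\eta)$ supported near $\vartheta_0=(t_0,y_0,\tau_0,\eta_0)$. Expanding $\Pi$, we obtain
\begin{equation}\label{alias}
\sum_\gamma e^{-i\gamma\cdot y/h}\,\mathcal T(b_\gamma)\to0,\qquad
b_\gamma=\sum_{l=1}^nc_l(t,y,\tau,\eta-\gamma)\,e^{i(\eta\cdot a_l'+\zeta a_l'')}.
\end{equation}
Because $u_h$ has bounded frequencies, all but finitely many $\gamma$ contribute $O(h^\infty)$ in total. For the others, up to $O(h^\infty)$, we may replace $b_\gamma$ with the sum of its localizations near the points of $\{p=r=0\}$ that lie over $(t_0,y_0,\tau_0,\eta_0+\gamma)$. There are at most two such points, and they are of three kinds:
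\begin{enumerate}
\item[(a)] $\zeta\neq0$, and the direction is not in $\Phi_{t_0}R$;
\item[(b)] $\zeta\neq0$, and the direction is in $\Phi_{t_0}R$;
\item[(c)] $\zeta=0$.
\end{enumerate}

\emph{Step 4: the choice of the symbols.} We impose linear conditions on the vector $(c_l(\vartheta))_l$, for $\vartheta=(t,y,\tau,\eta)$ near $\vartheta_0$. Write $Z_\gamma=Z(y,\tau,\eta+\gamma)$. For each point of kind (b) other than $\rho_0$ we require, with the corresponding sign,
\[
\sum_lc_l\,e^{i(\eta+\gamma)\cdot a_l'}e^{\pm iZ_\gamma a_l''}=0.
\]
For $\rho_0$ we require this sum to be $1$. For each point of kind (c) we require
\[
\sum_lc_l\,e^{i(\eta+\gamma)\cdot a_l'}\cos(Z_\gamma a_l'')
=\sum_lc_l\,e^{i(\eta+\gamma)\cdot a_l'}\,\frac{\sin(Z_\gamma a_l'')}{Z_\gamma}=0.
\]
The last two equations depend smoothly on $Z_\gamma^2$, so the whole system is smooth in $\vartheta$. By Step 1 it has at most $n_0$ equations. At $\vartheta_0$ its coefficients are the values of functions \eqref{modes}, so it has full rank by Step 2. We take a smooth solution near $\vartheta_0$, and multiply it by a cutoff with small support that equals $1$ at $\vartheta_0$.

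The points of kind (a) are outside $\supp\tilde\mu$. Their contribution to \eqref{alias} tends to $0$, by Lemma \ref{trace}(2). Near a point of kind (b) other than $\rho_0$, the symbol $b_\gamma$ vanishes on $\{p=r=0\}$, so Lemma \ref{trace}(1) applies. It also applies near a point of kind (c), because
\[
e^{i\zeta s}-\cos(Zs)-i\zeta\,\frac{\sin(Zs)}{Z}
\]
is the product of $\zeta^2-Z^2$ and an entire function of $(\zeta,Z^2)$.

The only term left in \eqref{alias} is the localization of $b_0$ near $\rho_0$, and it must therefore tend to $0$. Since $b_0(\rho_0)=1$, Lemma \ref{trace}(2) shows that $\rho_0\notin\supp\tilde\mu$.
\end{proof}

\subsection{The choice of the discs}\label{secchoice}

\begin{proof}[Proof of Lemma \ref{choice}]
We may assume that $\int_Mg=1$. Let $\eps_1>0$ be small in terms of $\eps$. As $\Theta_T$ is positive and lower semicontinuous, there is a continuous $\theta$ on $SM$ with
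\[
0<\theta<\Theta_T,\qquad\int_{SM}g/\theta\leq\int_{SM}g/\Theta_T+\eps_1.
\]
Every vector is caught by some disc in $\omega$. By compactness, finitely many discs in $\omega$ catch all of $SM$. We keep them for the end of the list, and call $A_0$ their total area. Define
\[
G(s,x,n)=\int_{S_xM}|\langle v,n\rangle|\,e^{-s\theta(v)}\,dv,
\]
and fix $S$ so that $A_0\,G(s,x,n)<\eps_1$ whenever $s\geq S$. Let $c_m$ be the mean of $|\langle v,n\rangle|$ over the unit sphere, and fix $\eps_2>0$ with $\eps_2(A_0+S/c_m)<\eps_1$.

The first discs are random. Choose $z\in M$ with density $g$, choose $\nu\in S_zM$ uniformly, and put
\[
\Sigma=\exp_z\{w\perp\nu:\ |w|\leq a\}.
\]
For small $a$ this is a disc in $\omega$. Its area is $(1+o(1))A$, where $A$ is the volume of the ball of radius $a$ in $\R^{m-1}$. We take $N'=\lceil S/(c_mA)\rceil$ independent copies $\Sigma_i$, with data $(z_i,\nu_i)$, and we write $s_i=ic_mA$.

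\emph{Step 1: the probability of a crossing.} Let $t\in[0,T]$, $v\in S_xM$ and $\alpha>0$. We say that $(t,v)$ \emph{hits} $\Sigma$ if $\gamma_v(s)\in\Sigma$ for some $s$ such that
\begin{itemize}
\item $-t+\alpha\leq s\leq T-t-\alpha$ and $|s|\geq\alpha$;
\item the Jacobian of $\exp_x$ at $sv$ is at least $\alpha$ in absolute value;
\item $d(\gamma_v(s),z)\leq(1-\alpha)a$, and the normal component of $\dot\gamma_v(s)$ is at least $\alpha$ in absolute value.
\end{itemize}
We claim that if $\alpha$ is small, and then $a$ is small,
\begin{equation}\label{hit}
\mathbb P\bigl((t,v)\text{ hits }\Sigma\bigr)\geq c_mA\,\theta(v)\qquad\text{for all }(t,v).
\end{equation}
On the open interval from $-t$ to $-t+\min(T,\ell(v))$, the self-intersections of $\gamma_v$ are transversal, and so isolated. The times conjugate to $0$ are also isolated. Hence there is a finite union of closed intervals $J\subset(-t,T-t)$, containing neither $0$ nor a conjugate time, on which $\gamma_v$ is injective and
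\[
\int_Jg(\gamma_v(s))\,ds>\theta(v).
\]
These properties are open in $(t,v)$. So finitely many sets $J$ serve for all $(t,v)$, with uniform margins.

Parametrize the discs crossed at a time in $J$ by that time, the normal $\nu$ and the position of the crossing in the disc. As $a\to0$, the Jacobian of this parametrization tends uniformly to $|\langle\dot\gamma_v(s),\nu\rangle|$. For small $a$, injectivity and the bound on the angle allow at most one admissible crossing with $s\in J$. The probability of a hit is thus at least
\[
A\Bigl(c_m\int_Jg(\gamma_v(s))\,ds-O(\alpha)-o(1)\Bigr),
\]
which proves \eqref{hit}. We now fix $\alpha$.

\emph{Step 2: one disc has little influence.} For fixed $t$, $x$ and $\Sigma$, the set of $v\in S_xM$ such that $(t,v)$ hits $\Sigma$ has measure at most $Ca^{m-1}$. To see this, consider the set of $w\in T_xM$, $|w|\leq T+1$, where the Jacobian of $\exp_x$ is at least $\alpha/2$ in absolute value. It is covered by a bounded number of balls on which $\exp_x$ is injective. So the part of it that is mapped into $B(z,2a)$ has volume at most $Ca^m$. Each $v$ that hits contributes to this part a radial segment of length $a$, at distance at least $\alpha/2$ from the origin. Polar coordinates give the bound.

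\emph{Step 3: a uniform bound for the flux.} For fixed $(t,x,n)$ and $i\leq N'$, let $Y$ be the integral of $|\langle v,n\rangle|$ over those $v\in S_xM$ for which $(t,v)$ hits none of $\Sigma_1,\dots,\Sigma_i$. By \eqref{hit}, $\mathbb EY\leq G(s_i,x,n)$. By Step 2, changing one disc changes $Y$ by at most $Ca^{m-1}$, and there are $O(a^{1-m})$ discs. The bounded differences inequality \cite{McD} yields
\[
\mathbb P\bigl(Y>G(s_i,x,n)+\eps_2\bigr)\leq\exp(-ca^{1-m}).
\]
So, with probability tending to $1$ as $a\to0$, we have $Y\leq G(s_i,x,n)+\eps_2$ for all $i\leq N'$ and all $(t,x,n)$ in an $a^2$-net of polynomial size.

Suppose that $(t,v)$ hits a disc and $(t',v')$ is within distance $O(a^2)$ of $(t,v)$. Then, for small $a$, the disc catches $\Phi_{-t'}v'$. Comparing nearby fibres by parallel transport, we conclude that
\begin{equation}\label{flux}
F_{R_i}(t,x,n)\leq G(s_i,x,n)+2\eps_2\qquad\text{for all }(t,x,n)\text{ and }0\leq i\leq N'.
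\end{equation}

\emph{Step 4: the total cost.} By \eqref{flux} and the continuity of $G$, property (1) holds for $i\leq N'$ with $\varphi_i=G(s_{i-1},z_i,\nu_i)+3\eps_2$. Averaging first over $\nu_i$,
\[
\mathbb E\sum_{i=1}^{N'}A\,G(s_{i-1},z_i,\nu_i)
=\sum_{i=1}^{N'}c_mA\int_{SM}g\,e^{-s_{i-1}\theta}\,dv
\leq\int_{SM}\frac g\theta\,dv+O(A).
\]
The terms are independent, so the variance of the sum is $O(A)$. Hence for small $a$ there is an outcome that satisfies \eqref{flux} and
\[
\sum_{i\leq N'}\varphi_i\area(\Sigma_i)\leq\int_{SM}g/\theta+4\eps_1.
\]
Finally we append the discs that we had kept, which gives (2). For them \eqref{flux} allows us to take $\varphi_i=\sup G(s_{N'},\cdot,\cdot)+3\eps_2$. They add at most $4\eps_1$ to the sum, and (3) follows.
\end{proof}

\section{Applications}

\subsection{Sensors in a control region}

\begin{proof}[Proof of Theorem \ref{thmB}]
By compactness of $SM$, there are $T_0,c>0$ and a continuous $g\geq0$, supported in $\omega$, whose integral over every geodesic segment of length $T_0$ is at least $c$. Thus $\Theta_T>0$ everywhere for $T\geq T_0$, and $\Theta_T\geq c\lfloor T/T_0\rfloor$ on the non-periodic vectors.

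By Birkhoff's theorem, the forward and backward averages of $g$ converge almost everywhere to the same limit $\bar g$. This limit is the conditional expectation of $g$ with respect to the invariant sets. For almost every $v$ it follows that
\[
\int_{-t}^{T-t}g(\gamma_v(s))\,ds=\bar g(v)\,T+o(T),\qquad\text{uniformly in }t\in[0,T].
\]
So $\Theta_T/T\to\bar g$ almost everywhere. Since $1/\bar g$ is bounded and invariant, dominated convergence gives
\[
T\fint_{SM}\frac g{\Theta_T}\longrightarrow\fint_{SM}\frac g{\bar g}=\fint_{SM}\frac{\bar g}{\bar g}=1.
\]
It remains to apply Theorem \ref{main}.
\end{proof}

\begin{remark}
No ergodicity is assumed. Moreover, a geometric hypothesis is needed: if a geodesic segment of length $T$ misses $\overline\omega$, a Gaussian beam along it shows that no family in $\omega$ is observing in time $T$.
\end{remark}

\subsection{Low frequencies}

Let $X$ be the Hilbert space of all the waves \eqref{wave} with $\lambda_j>0$, and let $X_L$ be the subspace where $\lambda_j\leq L$.

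\begin{thm}\label{thmlow}
Under the hypotheses of Theorem \ref{main}, there are a family $\Z'$ in $\omega$ with $D^+(\Z')\leq\fint_{SM}g/\Theta_T+\eps$, and weights $w_z>0$ with $\sum_{z\in\Z'(L)}w_z=O(\log L)$, such that for large $L$
\[
\|u\|^2\leq\sum_{z\in\Z'(L)}w_z\int_0^T|u(t,z)|^2\,dt,\qquad u\in X_L.
\]
\end{thm}

Proposition \ref{necessary} applies to such families. So in Theorems \ref{thmA} and \ref{thmB} the critical density for $X_L$ is again $1/T$.

\begin{proof}
Take a closed interval $I\subset(0,T)$ of length $T'$ close to $T$, and $\chi\in\mathcal C_c^\infty(0,T)$ equal to $1$ near $I$. Note that $\Theta_{T'}\geq\Theta_T-(T-T')\|g\|_\infty$. For a small $\rho>0$, let $\Z$ be given by Theorem \ref{main} with time $T'$, cutoff $\delta=\rho^3$ and error $\eps/3$. Put $L_i=\rho^{-i}$, where $i\geq i_0$ and $i_0$ is large.

Choose even functions $\psi,\psi_*\in\mathcal C_c^\infty(\R)$ as follows. For $\lambda>0$, $\psi$ is supported in $[\rho^3,1]$ and equals $1$ on $[\rho/2,1/2]$, while $\psi_*$ is supported in $[\rho^3,2]$ and equals $1$ on $[\rho^2/2,1]$. Set
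\[
O_i(u)=\frac1{\#\Z(L_i)}\sum_{z\in\Z(L_i)}\bigl\|\psi(D_t/L_i)(\chi u(\cdot,z))\bigr\|_{L^2(\R)}^2,
\]
and define $O_*(u)$ in the same way from $\psi_*$ and $L$. Write $\|u\|_{-1}^2=\sum\lambda_j^{-2}(|a_j|^2+|b_j|^2)$. Integration by parts shows that, on $I\times M$,
\[
\psi(D_t/L_i)\bigl((1-\chi)u\bigr)=O(L_i^{-1})\|u\|_{-1},
\]
and likewise for $\psi_*$. Applying \eqref{obs} on $I$ to the waves $\psi(D_t/L_i)u$ and $\psi_*(D_t/L)u$, we find
\begin{align}
\|u\|^2&\leq C\sum_iO_i(u)+C\|u\|_{-1}^2,&&u\in X,\label{low1}\\
\|u\|^2&\leq CO_*(u)+C\sum_{L_i\leq\rho L}O_i(u)+C\|u\|_{-1}^2,&&u\in X_L.\label{low2}
\end{align}

The norm $\|\cdot\|_{-1}$ is compact on $X$. So by \eqref{low1} the space $\mathcal N$ where all the $O_i$ vanish has finite dimension. By \cite{BLR}, no nonzero wave vanishes on $(0,T)\times\omega$. Hence finitely many functionals $u\mapsto\int\chi_l(t)u(t,z_l)\,dt$, with $z_l\in\omega$ and $\chi_l\in\mathcal C_c^\infty(0,T)$, separate $\mathcal N$.

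Let $\Z'(L)$ be the union of $\Z(L)$, the sets $\Z(L_i)$ with $L_i\leq\rho L$, and $\{z_l\}$. On each of these $O(\log L)$ sets distribute a total weight $C'$ evenly. The new points add $O(\rho^{m-1})$ to the density, so the density bound holds for suitable $T'$ and $\rho$.

If no constant $C'$ works, there are unit vectors $u_L\in X_L$, along a sequence $L\to\infty$, whose weighted sums with $C'=1$ tend to $0$. By \eqref{low2} they have a nonzero weak limit point $u$. Each $O_i$ is continuous for $\|\cdot\|_{-1}$, so $u\in\mathcal N$. The chosen functionals also vanish at $u$, which is a contradiction.
\end{proof}

\subsection{Examples with closed geodesics}

A Zoll manifold is one whose geodesics are all closed with the same least period $\ell$. For $T\leq\ell$, Theorem \ref{thmA} applies. Beyond one period the critical density stops decreasing.

\begin{thm}\label{thmZoll}
Let $M$ be a Zoll manifold and $T\geq\ell$. Every family that is observing in time $T$ has $D^-(\Z)\geq1/\ell$. For every $\eps>0$, every open set $\omega$ that meets all geodesics contains such a family with $D^+(\Z)\leq(1+\eps)/\ell$.
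\end{thm}

\begin{proof}
Take $g\geq0$, supported in $\omega$, that does not vanish identically on any geodesic. Then $\Theta_T=\ell\bar g$, where $\bar g$ is the mean of $g$ over the orbit. So $\fint g/\Theta_T=1/\ell$, and Theorem \ref{main} gives the second claim.

For the first, recall from \cite{Wei,CdV} that the $\lambda_j$ lie within $O(1/\lambda_j)$ of an arithmetic progression of step $2\pi/\ell$. By Weyl's law and the pigeonhole principle, one of the resulting clusters in $[(1-\eps)L,L]$ spans a space $V$ with
\[
\dim V\geq(1-O(\eps))\,|SM|(L/2\pi)^{m-1}/\ell.
\]
Let $\lambda$ be the centre of this cluster, and consider on $V$ the quadratic form
\[
Q(f)=\frac1{\#\Z(L)}\sum_{z\in\Z(L)}\int_0^T\bigl|e^{-itP}f(z)-e^{-it\lambda}f(z)\bigr|^2\,dt.
\]
By H\"ormander's estimate its trace is $O(L^{m-3})$. On the subspace of functions that vanish on $\Z(L)$, \eqref{obs} gives $Q(f)\geq c\|f\|_2^2$. So this subspace has dimension $O(L^{m-3})$. Therefore $\#\Z(L)\geq\dim V-O(L^{m-3})$, and we let $\eps\to0$.
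\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Theorem \ref{thmZoll} to $\mathbb S^m$, with $T=\ell=2\pi$, with $L^2=n(n+m-1)$, and with $\eps/2$ and $\delta/2$ in place of $\eps$ and $\delta$. In this case $|SM|(L/2\pi)^{m-1}/\ell\sim\dim H_n$. For $Y\in H_k$, the wave $u=e^{-itP}Y$ satisfies $|u(t,z)|=|Y(z)|$. So \eqref{obs} is the stated inequality.
\end{proof}

\begin{remark}
We have not proved that the bound of Theorem \ref{main} is optimal for a general region $\omega$ and a fixed time $T$, nor that the weights in Theorem \ref{thmlow} can be taken equal. Also, as is usual for observability, \eqref{obs} is a one-sided inequality. We do not claim the reverse one for our arrays, which lie along hypersurfaces.
\end{remark}

\end{document}
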